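\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\d{\partial}
\def\de{\delta}
\def\si{\sigma}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\vt{\vartheta}
\def\ti{\tilde}
\def\dd{\mathfrak{d}}
\def\XX{\mathfrak{X}}
\def\F{\mathcal{F}}
\def\cyc{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Scalar Hamiltonian Operators in Several Variables]
{Classification of Scalar Hamiltonian Operators in Several Variables and Pseudoalgebras of Type $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite Lie pseudoalgebras describe local Poisson brackets that depend linearly on the fields. We drop linearity and consider arbitrary local Poisson brackets of one field in any number of independent variables, with no assumption on the order, the symbol, or the dependence on derivatives. We prove that near a generic point a contact transformation makes such a bracket either independent of the field, or one-dimensional with parameters, or the Lie--Poisson bracket of a contact Lie pseudoalgebra $K(\dd,\theta)$. Thus the pseudoalgebras of type $K$ are the only new obstruction to the Darboux theorem in several variables. We also prove that two compatible brackets, not both of first order, can be made simultaneously independent of the field or simultaneously one-dimensional.
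\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper solves the nonlinear counterpart of the classification of Lie pseudoalgebras of rank one, up to the case of one independent variable.

Let $\dd$ be a finite-dimensional Lie algebra and $H=U(\dd)$. A \emph{Lie pseudoalgebra} is an $H$-module $L$ with a skewsymmetric bracket $L\otimes L\to(H\otimes H)\otimes_H L$ obeying a Jacobi identity. Bakalov, D'Andrea and Kac classified the finite simple ones in \cite{BDK}. Their list contains the \emph{contact} pseudoalgebra $K(\dd,\theta)=He$, whose finite irreducible modules they found in \cite{BDK2}. Here $\dim\dd=2r+1$, $\theta\in\dd^*$ is a contact form, and in the notation of \cite{BDK2}
\begin{equation}\label{kd}
[e*e]=\Bigl(\sum_{i=1}^{2r}\d_i\otimes\d^i+\d_0\otimes1-1\otimes\d_0\Bigr)\otimes_H e\,.
\end{equation}

One motivation for this theory is the classification of Poisson brackets in the calculus of variations; see \cite[Section 16]{BDK}. For one field $u(t^1,\dots,t^n)$, a \emph{local Poisson bracket} has the form
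\begin{equation*}
\{I,I'\}=\int\frac{\de I'}{\de u}\,P\,\frac{\de I}{\de u}\,dt\,.
\end{equation*}
The \emph{Hamiltonian operator} $P$ is a differential operator in the total derivatives $D_1,\dots,D_n$, whose coefficients depend on $t$, $u$ and finitely many derivatives of $u$. Operators linear in $u$ correspond to Kirillov's local Lie algebras \cite{Ki} and, under an invariance condition, to Lie pseudoalgebras of rank one. The general problem is to find all $P$ up to contact transformations. In particular, one asks when the Darboux theorem holds, that is, when $P$ can be made \emph{quasiconstant} (independent of the field).

The problem goes back to Vinogradov \cite{V} and Gelfand--Dorfman \cite{GD}. For $n=1$, operators of order at most $5$ were classified in \cite{A,AV,M1,O1,Co}. De Sole, Kac and Wakimoto \cite{DKW} treated further orders and conjectured the general answer. For $n>1$, there are classification results for brackets of hydrodynamic type \cite{DN,M2}, and results on formal deformations of special brackets \cite{CCS1,Ca}. Closest to this paper is the theorem of Carlet, Casati and Shadrin \cite{CCS2} that, for $n=2$, a formal dispersive deformation of $D_2$ is made constant by a formal Miura transformation. We do not know of an earlier classification of general nonlinear scalar operators for $n>1$.

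Our main result, Theorem~\ref{main}, states that near a generic point every scalar Hamiltonian operator is equivalent to an operator of one of three kinds. The first kind consists of the quasiconstant operators. The second consists of the \emph{one-dimensional} operators
\begin{equation}\label{onedim}
\sum_i c_i(t,u,D_1u,D_1^2u,\dots)\,D_1^i\,,
\end{equation}
in which $t^2,\dots,t^n$ are merely parameters. The third is the finite list
\begin{equation}\label{pr}
P_r=D_1+\sum_{i=1}^r\bigl(u_{2i+1}D_{2i}-u_{2i}D_{2i+1}\bigr)\,,\qquad u_j=D_ju\,,\quad 2r+1\le n\,.
\end{equation}
The operator $P_r$ is equivalent to the Lie--Poisson operator of $K(\dd,\theta)$ with $\dim\dd=2r+1$. For $r\ge1$ it is equivalent to no operator of the first two kinds.

We then consider compatible pairs of Hamiltonian operators, which are the input of the bi-Hamiltonian approach to integrability. By Theorem~\ref{pairs}, unless both operators have order one, a single contact transformation makes both of them quasiconstant or both one-dimensional. Hence nonlinear local bi-Hamiltonian structures of higher order for one field exist only in dimension one. We do not classify here the operators \eqref{onedim}, which are the subject of \cite{DKW}, or the pairs of first order.

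The proof is modeled on the idea of Dubrovin and Novikov \cite{DN} that the Jacobi identity expresses the flatness of a connection, except that our connection lives on the space of fields. In Section~\ref{srig} we show that if $P$ is not a polynomial in one vector field, then varying $u$ changes $P$ only by a change of variables and a gauge transformation. This uses the Newton polygon of $P$ and a count of zero coefficients in polynomials with a multiple root. In Section~\ref{sdar} we deduce the Darboux theorem for such $P$. Polynomials in one vector field are treated in Sections~\ref{sord} and~\ref{sfirst}. Throughout, we write the leading term of the Jacobi identity as a cyclic polynomial identity, as was done for $n=1$ in \cite{DKW}.

All functions will be complex analytic. We say that a statement holds \emph{near a generic point} if it holds near every point of a dense open subset of the jet space. Accordingly, we pass to smaller nonempty open sets without comment.

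\section{Preliminaries}

Here we fix notation and collect the elementary tools used in all later sections.

\subsection{Hamiltonian operators}
Let $J^k$ be the jet space with coordinates $t^1,\dots,t^n$ and $u_\alpha$, $|\alpha|\le k$. Let $\F$ be the field of fractions of the ring of holomorphic functions of finitely many coordinates on a connected open subset of $J^\infty$, and let $\bar\F$ be its algebraic closure. An \emph{operator} is an element of $\F[D_1,\dots,D_n]$. A \emph{vector field} is an operator $Z=\sum Z^iD_i$, and $\dv Z=\sum D_iZ^i$.

The letters $f,g,h,v,w$ denote \emph{test functions}, i.e., arbitrary functions of $t$. An identity between polydifferential expressions in test functions remains true when expressions involving $u$ are substituted for them. We set $\d_v=\sum(D^\alpha v)\,\d/\d u_\alpha$.

A \emph{family} $S$ is an operator $S_v$ whose coefficients are linear differential expressions in $v$. It carries the same information as the trilinear form $S(v,g,h)=\int h\,S_vg$, where $\int$ denotes the class modulo total divergences.

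Fix a nonzero skewadjoint operator $P$. Its order $N$ is odd. Let $T$ be the family $T_v=\d_vP$. The operator $P$ is \emph{Hamiltonian} if and only if
\begin{equation}\label{jac}
S(Pf,g,h)+S(Pg,h,f)+S(Ph,f,g)=0
\end{equation}
for $S=T$; see \cite[Section 7.1]{O2}. We assume this from now on. For a family $A$, define the skewadjoint family $\de A=\de_PA$ by
\begin{equation*}
(\de A)_v=A_vP+PA_v^*\,,\qquad\text{i.e.,}\quad(\de A)(v,g,h)=\int h\,A_vPg-g\,A_vPh\,.
\end{equation*}
For $S=\de A$, the left-hand side of \eqref{jac} equals
\begin{equation}\label{tors}
\cyc\int h\,C(Pf,Pg)\,,\qquad\text{where}\quad C(v,w)=A_vw-A_wv\,.
\end{equation}

\begin{definition}
A family $A$ is \emph{of first order} if $A_v=Z_v+b_v$, with $Z_v$ a vector field and $b_v$ a function. We then write $V_v=\d_v-Z_v$. Such a family is \emph{admissible} if $A_vw=A_wv$. The operator $P$ is \emph{ordinary} if $P\in\F[X]$ for some vector field $X$.
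\end{definition}

An admissible family has the form
\begin{equation}\label{adm}
A_vw=\sum a^{ij}D_iv\,D_jw+\sum a^iD_i(vw)+a^0vw\,,\qquad a^{ij}=a^{ji}\,,
\end{equation}
and $\de A$ satisfies \eqref{jac} by \eqref{tors}. All operators of order one are ordinary.

\subsection{Symbols}\label{ssym}
Fix a vector field $X=D_1+\sum_{j\ge2}s^jD_j$ and a rational number $\ga\ge1$. The monomials $X^iD^\beta$, where $D^\beta$ involves only $D_2,\dots,D_n$, form a basis of the space of operators. We give $X^iD^\beta$ the \emph{degree} $i+\ga|\beta|$ and the \emph{transversal order} $|\beta|$. We also allow $\ga=\infty$, which means that the degree is the pair $(|\beta|,i)$, ordered lexicographically. In all cases the set of degrees is well ordered.

The associated graded ring is $\F[\xi]$, where $\xi=(x,y)$, with $x$ corresponding to $X$ and $y$ to $(D_2,\dots,D_n)$. For polynomials, the words degree and homogeneous refer to these weights, while linear and affine have their usual meaning. We denote by $\si$ the symbol of $P$, by $d$ its degree, and by $M$ the transversal order of $P$. Then $\si(-\xi)=-\si(\xi)$. For $\ga=1$, $\si$ is the principal symbol.

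Polydifferential operators are filtered by the sum of the degrees in all arguments, and a hat denotes the symbol. Integration by parts preserves this filtration. Hence the symbol of a trilinear form is a polynomial in $\xi_1,\xi_2,\xi_3$, subject to
\begin{equation*}
\xi_1+\xi_2+\xi_3=0\,,\qquad\xi_i=(x_i,y_i)\,.
\end{equation*}
We abbreviate $\si_i=\si(\xi_i)$, $a_{ij}=a(\xi_i,\xi_j)$, and so on. On symbols, $\de$ acts by
\begin{equation*}
\de a=\de_\si a=\si_2a_{12}-\si_3a_{13}\,,
\end{equation*}
and \eqref{jac} implies
\begin{equation}\label{sjac}
\si_1\hat S_{123}+\si_2\hat S_{231}+\si_3\hat S_{312}=0\,.
\end{equation}
The $\si_i$ are pairwise coprime, because any two of the $\xi_i$ are independent variables.

\begin{lemma}\label{lcop}
{\rm(i)} Let $a\in\bar\F(\xi_1)[\xi_2]$. If $\de a=0$, then $\si_3$ divides $a_{12}$. Thus, if $\si$ is not linear, $\de$ is injective on the elements that are affine in $\xi_2$.

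{\rm(ii)} If $S=T-\de A$ for a family $A$, then $\si_1\hat S$ lies in the ideal $(\si_2,\si_3)$.
\end{lemma}
\begin{proof}
Part (i) follows from coprimality. In (ii), equation \eqref{jac} for $T$ shows that $S(Pf,g,h)=B_1(f,Pg,h)+B_2(f,g,Ph)$ for some trilinear forms $B_1,B_2$. If the symbols of the two summands cancel, then $\hat B_1=\si_3\hat B$ and $\hat B_2=-\si_2\hat B$ for some form $B$. Moving $B(f,Pg,Ph)$ from the first summand to the second lowers both degrees. After finitely many steps there is no cancellation.
\end{proof}

Let $A$ be of first order and $S=T-\de A$. Then
\begin{equation}\label{rem}
S_v=[V_v,P]-b_vP-P\circ(b_v-\dv Z_v)\,.
\end{equation}
The derivation $[V_v,\cdot\,]$ sends functions to functions and vector fields to vector fields. Write $[V_v,X]=\ka_v+c_vX$, where $\ka_v$ is a combination of $D_2,\dots,D_n$. For $P=\sum c_{i\beta}X^iD^\beta$, put
\begin{equation*}
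S^\ka_v=\sum_{i,\beta}c_{i\beta}\sum_{l=0}^{i-1}X^l\ka_vX^{i-1-l}D^\beta\,,\qquad S'=S-S^\ka\,.
\end{equation*}
The Leibniz rule gives the next lemma.

\begin{lemma}\label{lsplit}
The operator $S'_v$ has degree at most $d$ and transversal order at most $M$. Up to a multiple of $\si$, its part of degree $d$ is the image of $\si$ under a derivation that sends $x$ to a multiple of $x$. If $\ka\ne0$ and $\si$ depends on $x$, then
\begin{equation}\label{ska}
\hat S^\ka=\bigl(\hat\ka(\xi_1)\cdot y_2\bigr)\,\frac{\si(x_1+x_2,y_2)-\si(x_2,y_2)}{x_1}\,.
\end{equation}
\end{lemma}

\subsection{Contact transformations}
Let $\vt=du-\sum u_i\,dt^i$ and $\vt_j=du_j-\sum u_{ij}\,dt^i$. A \emph{contact transformation} is a system of coordinates $\ti t^a,\ti u,\ti u_a$ on an open subset of $J^1$ with $d\ti u-\sum\ti u_a\,d\ti t^a=\rho\vt$. The Jacobian $\Delta=\det(D_i\ti t^a)$ is a nonzero element of $\F$, and the transformation extends to $J^\infty$ where $\Delta\ne0$. It multiplies variations of the field by $\rho$ and the volume form by $\Delta$. So in the new coordinates the Poisson bracket is given by
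\begin{equation}\label{law}
\ti P=\rho\circ P\circ\rho\Delta\,.
\end{equation}
We call $P$ and $\ti P$ \emph{equivalent}. Equivalence preserves the order and the property of being ordinary. If $\ti t$ and $\ti u$ depend only on $t$ and $u$, we speak of a \emph{point transformation}.

\begin{lemma}\label{lstr}
Let $A$ be admissible, and let $\XX$ be either zero or the space of multiples of a nonzero vector field. Assume that $[V_v,V_w]\in\XX$ and $[V_v,\XX]\subset\XX$. Then there is a contact transformation such that all $V_v$ and $\XX$ annihilate $\ti t^a$, for every $a$ if $\XX=0$, and for $a\ge2$ otherwise.
\end{lemma}
\begin{proof}
In the notation of \eqref{adm}, the annihilator of all $V_v$ is spanned by the forms
\begin{equation}\label{om}
\omega^i=dt^i+a^i\vt+\sum a^{ij}\vt_j\,.
\end{equation}
Their combinations that annihilate $\XX$ form a Pfaffian system of rank $n$ or $n-1$ on some $J^k$. By assumption it satisfies the Frobenius condition. Let $\ti t^a$ be its first integrals. Then $d\ti t^a=\sum(D_i\ti t^a)\,\omega^i$. Hence the $\ti t^a$ are functions on $J^1$, the forms $\vt,d\ti t^a$ are independent, and $\d\ti t^a/\d u_j=\sum_i a^{ij}D_i\ti t^a$. Since $a^{ij}$ is symmetric,
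\begin{equation*}
\sum_j\Bigl(\frac{\d\ti t^a}{\d u_j}D_j\ti t^b-\frac{\d\ti t^b}{\d u_j}D_j\ti t^a\Bigr)=0\,.
\end{equation*}
This says that the common kernel of the $d\ti t^a$ in the symplectic space $\ker\vt$ is coisotropic. So $d\vt$ has rank $0$, respectively $2$, on this kernel. By the Pfaff--Darboux theorem with parameters, a multiple of $\vt$ equals $d\ti u$, respectively $d\ti u-\ti u_1\,d\ti t^1$, modulo the $d\ti t^a$. This is the required transformation.
\end{proof}

\section{Variations of Non-Ordinary Operators}\label{srig}

In this section $P$ is not ordinary, so that $N\ge3$. Our aim is to prove that $T=\de A$ for a family $A$ of first order.

\subsection{Choice of the filtration}\label{sfil}
Suppose that the principal symbol of $P$ has a linear factor of multiplicity greater than $N/2$. This factor is unique, hence defined over $\F$. After renumbering the variables, we take it as the symbol $x$ of $X$. Then $M\ge1$. The $y$-degree of $\si$ is a nondecreasing, right-continuous step function of $\ga$, equal to $M$ for large $\ga$. We let $\ga\ge1$ be the least value for which it exceeds $M/2$. If there is no such factor, we take $X=D_1$ and $\ga=1$. This gives three cases:
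\begin{enumerate}
\item[(a)] $\ga=1$, and no linear factor of $\si$ has multiplicity greater than $N/2$;
\item[(b)] $\ga=1$, the factor $x$ has multiplicity greater than $N/2$, and $\deg_y\si>M/2$;
\item[(c)] $\ga>1$ and $\deg_y\si>M/2$.
\end{enumerate}
In cases (a) and (b), $\si$ is not a power of a linear form.

All factorizations are taken over $\bar\F$. In case (c), call an irreducible factor \emph{mixed} if it involves both $x$ and $y$, and write $\si=x^i\tau(y)\chi$, where $\chi$ is the product of the mixed factors. By the minimality of $\ga$, some monomial of $\si$ has $y$-degree at most $M/2$. Therefore $\chi$ is not constant, and
\begin{equation}\label{casec}
\deg\chi\ge\ga\,,\qquad\deg\tau\le\ga M/2\le d/2\,.
\end{equation}
Two distinct exponents of $x$ in a homogeneous polynomial differ by at least $\ga>1$. So a mixed factor has $x$-degree at least $2$. In particular, $\si$ is never linear.

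\subsection{A lemma on polynomials}
Write $\eta=\xi_1$, $\xi=\xi_2$ and $L=\bar\F(\eta)$. We call $U\in L[\xi]$ \emph{tame} if $\deg U\le d$, the part of $U$ of degree $d$ is divisible by $p^{k-1}$ whenever $p$ is irreducible and $p^k$ divides $\si$, and, in cases (b) and (c), $\deg_yU\le M$.

\begin{lemma}\label{lkey}
Let $U\in L[\xi]$ be tame, lie in the ideal $(\si_2,\si_3)$, and change sign under the involution $\iota\colon\xi\mapsto-\eta-\xi$. Then $U=\de B$, where $B\in L[\xi]$ is affine.
\end{lemma}
\begin{proof}
Averaging over $\iota$ shows that $U=\de B$ for some $B$. Choose $B$ of least degree $e$, and let $a$ be its top homogeneous part. We assume $e>1$ and derive a contradiction.

The part of $U$ of degree $d+e$ is $\si(\xi)(a(\xi)+a(-\xi))$, so $a$ is odd. If $a=\si c$, then $c$ is even, and adding $\frac12\si_3(c+\iota c)$ to $B$ lowers its degree without changing $\de B$. Hence $\si$ does not divide $a$. Call an irreducible factor $p$ of $\si$ \emph{deficient} if its multiplicity $\mu$ in $a$ is less than its multiplicity $k$ in $\si$. At least one factor is deficient.

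\smallskip
\emph{Step 1.} Put $\ga_p=1$ if $p$ involves $x$, and $\ga_p=\ga$ otherwise. We claim that, for deficient $p$,
\begin{equation}\label{ineq}
e\le(2\mu+1)\ga_p\,,\qquad\text{with strict inequality if }\mu\ge1\,.
\end{equation}
The top part $p'$ of $p(\xi+\eta)-p(\xi)$ has degree $\deg p-\ga_p$, so it is prime to $p$. Let $R$ be obtained from $L[\xi]$ by inverting all homogeneous elements prime to $p$ and then factoring by $p^k$. Put $s=p/p'$, an element of degree $\ga_p$. A nonzero homogeneous element of $R$ is a unit times $s^j$ with $j<k$; let $\nu$ be the degree of this unit. For a general element, let $\nu$ be the maximum over its homogeneous components. This is a multiplicative filtration. Its associated graded ring is $R_0[s]/(s^k)$, where $R_0=R/pR$ is a domain. In the initial form of an element with $\nu=m$, the coefficient of $s^j$ comes from the component of degree $m+j\ga_p$.

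The initial form of $p(\xi+\eta)$ is $p'(1+s)$. So $\si(\xi+\eta)$ has $\nu=d-k\ga_p$, and its initial form is $(1+s)^k$ times a unit of $R_0$. Let $\iota B$ have $\nu=m$ and initial form $\alpha(s)$. Then $m\ge e-\mu\ga_p$, and $\alpha$ has degree at most $(e-m)/\ga_p\le\mu$ in $s$. In $R$ we have $U=\si(\xi+\eta)\,\iota B$. Hence, up to a unit of $R_0$, the initial form of $U$ is $\alpha(s)(1+s)^k$ modulo $s^k$. For $1\le l\le k$, its coefficient of $s^{k-l}$ comes from the component of $U$ of degree $d+m-l\ga_p$. Since $U$ is tame, this coefficient vanishes if $l\ga_p<m$, and also if $l\ga_p=m$ and $l\ge2$.

By the Vandermonde determinant, a nonzero polynomial with a nonzero root of multiplicity at least $k$ has at least $k+1$ nonzero coefficients. So at most $\mu$ coefficients of $\alpha(s)(1+s)^k$ below the leading one vanish. In particular, those with $l=1,\dots,\mu+1$ do not all vanish. Thus $m\le(\mu+1)\ga_p$, strictly if $\mu\ge1$. As $e\le m+\mu\ga_p$, this proves \eqref{ineq}.

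Since $e>1$, a deficient factor with $\ga_p=1$ must have $\mu\ge1$ and $e<2\mu+1$.

\smallskip
\emph{Step 2.} We claim that case (a) is impossible, and that otherwise $x$ is the only deficient factor.

Let $\ga=1$. Then $e$ is odd, so $e<2\mu$ for each deficient $p$. Hence $p$ is linear and unique, and $\si/p^k$ divides $a$. This gives $N-k\le e-\mu<\mu<k$, so we are in case (b) and $p=x$.

Let $\ga>1$. Suppose that a mixed factor $p$ is deficient. From $\mu\deg p\le e<2\mu+1$ we get $\deg p<3$. So, up to a scalar, $p=x^2+\ell(y)$ with $\ell\ne0$ linear. As $a$ is odd, it is also divisible by $(x^2-\ell(y))^\mu$. Then $e\ge4\mu$, a contradiction. Hence $\chi$ divides $a$.

Suppose next that a factor $p$ of $\tau$ is deficient. If $x^i$ divides $a$, then by \eqref{casec}
\begin{equation*}
e\ge\mu\ga+d-\deg\tau\ge\mu\ga+\deg\tau\ge(2\mu+1)\ga\,.
\end{equation*}
By \eqref{ineq} these are equalities and $\mu=0$. So $\tau$ is linear and $a$ is proportional to $\si/\tau$. But then $a$ is even, a contradiction. If instead $x$ is deficient, with multiplicity $\mu'$ in $a$, then $e\ge\mu'+(\mu+1)\ga$ by \eqref{casec}. Adding \eqref{ineq} for $x$ and for $p$ gives
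\begin{equation*}
2e<2\mu'+1+(2\mu+1)\ga\le2e+1-\ga\,,
\end{equation*}
which is again a contradiction.

\smallskip
\emph{Step 3.} Write $\si=x^i\varphi$ with $\varphi$ prime to $x$. By Step 2, $a$ is divisible by $\varphi$ and not by $x^i$. By homogeneity, $\varphi(0,y)$ has $y$-degree $j=\deg_y\si>M/2$. Hence $a$, and with it $\iota B$, has $y$-degree at least $j$ modulo $x^i$. The part of $\si(\xi+\eta)$ of highest $y$-degree is $(x+x_1)^i\varphi(0,y)$, which is not a zero divisor modulo $x^i$. Since $U\equiv\si(\xi+\eta)\,\iota B$ modulo $x^i$, we obtain $\deg_yU\ge2j>M$. This contradicts tameness.
\end{proof}

\subsection{Construction of the first order family}
We first allow denominators in $\xi_1$, and then remove them.

\begin{lemma}\label{lrat}
Let $A$ be of first order and $S=T-\de A\ne0$. Then $\hat S=\de a$ for a unique $a\in\bar\F(\xi_1)[\xi_2]$ that is affine in $\xi_2$.
\end{lemma}
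\begin{proof}
Uniqueness is Lemma~\ref{lcop}(i). The symbol $\hat S$ changes sign under $\iota$, and it lies in the ideal $(\si_2,\si_3)$ of $L[\xi_2]$ by Lemma~\ref{lcop}(ii). A derivation lowers the multiplicity of a factor by at most one. So in case (a) $\hat S$ is tame by \eqref{rem}, and Lemma~\ref{lkey} applies.

In cases (b) and (c), $\hat S'$ is tame by Lemma~\ref{lsplit}, and we may assume $\ka\ne0$. The top part of $\hat S^\ka$ in $\xi_2$ is $(\hat\ka\cdot y_2)\,\d_x\si(\xi_2)$. In case (c) it has degree greater than $d$. In case (b) it has degree $d$ and is not divisible by the full power of $x$ in $\si$, unlike the part of $\hat S'$ of degree $d$. So $\hat S'$ and $\hat S^\ka$ cannot cancel, and $\hat S$ equals $\hat S'$, $\hat S^\ka$, or their sum.

Let $a'=\hat\ka(\xi_1)\cdot y_2/x_1$. By \eqref{ska},
\begin{equation*}
x_1(\hat S^\ka+\de a')=(\hat\ka\cdot y_2)\bigl(\si(x_1+x_2,y_2)-\si(\xi_1+\xi_2)\bigr)-(\hat\ka\cdot y_1)\,\si(\xi_1+\xi_2)\,.
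\end{equation*}
This is tame, its part of degree $d$ being $-(\hat\ka\cdot y_2)(y_1\cdot\d_y\si)-(\hat\ka\cdot y_1)\si$. Hence Lemma~\ref{lkey} applies to $\hat S$ or to $\hat S+\de a'$.
\end{proof}

\begin{lemma}\label{lpol}
Let $S$ and $a$ be as in Lemma~{\rm\ref{lrat}}.

{\rm(i)} In case {\rm(c)}, $a$ is a polynomial.

{\rm(ii)} In cases {\rm(a)} and {\rm(b)}, if $A$ is admissible, then $a_{12}=a_{21}$. In particular, $a$ is a polynomial, affine in each argument.
\end{lemma}
\begin{proof}
(i) Suppose that $a$ has a pole along an irreducible hypersurface in the $\xi_1$-space, with generic point $\eta$. Since $\de a$ is a polynomial, the leading polar coefficient is a nonzero affine function $b(\xi)$ with $\si(\xi)b(\xi)=-\si(\xi+\eta)b(-\xi-\eta)$. A mixed factor $p(\xi)$ is not affine, so it divides $\si(\xi+\eta)$. Comparing the top parts of the irreducible factors, we find $p(\xi+\eta)=p(\xi)$. The translations preserving $p$ form a linear subspace, which thus contains a hypersurface. Then $p$ is a polynomial in one linear form, which is impossible for an irreducible nonlinear polynomial.

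(ii) Now $S$ satisfies \eqref{jac}. Put $c=a_{12}-a_{21}$, and suppose $c\ne0$. Equation \eqref{sjac} reads
\begin{equation*}
\si_1\si_2\,c=\si_3\,(\si_1a_{13}-\si_2a_{23}-\hat S_{312})\,.
\end{equation*}
Thus $c=\si(z)E$, where $z=\xi_1+\xi_2$, and $E$ is skewsymmetric and regular at the generic point of $z=0$.

Write $a_{12}=\alpha(\xi_1)+\beta(\xi_1)\cdot\xi_2$. Then $c$ is annihilated by any two derivatives in $\xi_1$ followed by any two derivatives in $\xi_2$. In the coordinates $(z,\xi_2)$, this implies that all fourth $z$-derivatives of the lowest Taylor term of $c$ along $z=0$ vanish. Hence $N=3$, and this term is $\varepsilon(\xi_2)\si(z)$, where $\varepsilon=E|_{z=0}\ne0$. The function $\varepsilon$ is odd, hence not constant.

Differentiate $c$ once in $\xi_1$ and twice in $\xi_2$, and put $z=0$. We get $-\d_j\d_k\beta^i=\varepsilon\,\si_{ijk}$, where the $\si_{ijk}$ are the third derivatives of the cubic $\si$. Therefore $\si_{ijk}\,\d_l\varepsilon=\si_{ijl}\,\d_k\varepsilon$. So all the vectors $(\si_{ijk})_k$ are proportional to one nonzero vector, and $\si$ is the cube of a linear form. This is excluded in cases (a) and (b).
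\end{proof}

\begin{proposition}\label{pfirst}
If $P$ is not ordinary, then $T=\de A$ for a family $A$ of first order.
\end{proposition}
\begin{proof}
Choose $A$ of first order, and admissible in cases (a) and (b), so that $S=T-\de A$ has least degree. Suppose $S\ne0$. The polynomial $a$ from Lemmas~\ref{lrat} and~\ref{lpol} is unique, hence homogeneous and defined over $\F$. It is the symbol of a first order family $A'$, which we may take admissible in cases (a) and (b). Then $S-\de A'$ has smaller degree, a contradiction.
\end{proof}

\section{The Darboux Theorem}\label{sdar}

The equation $T=\de A$ says that $P$ is parallel for the connection $\d_v-A_v$. We show that this connection has no curvature and no torsion, and then pass to flat coordinates. In this section $\ga=1$ and $X=D_1$.

\begin{proposition}\label{pflat}
Let $N\ge3$ and $T=\de A$, with $A$ of first order. Then the operators $\nabla_v=\d_v-A_v$ commute, and $A$ is admissible.
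\end{proposition}
\begin{proof}
Put $\nabla'_v=\d_v+A_v^*$, so that $\nabla_vP=P\nabla'_v$. The commutator $R=[\nabla_v,\nabla_w]$ is an operator of order at most one, and $[\nabla'_v,\nabla'_w]=-R^*$. Hence $RP+PR^*=0$. Take symbols in $v$, $w$ and the argument of $R$, with variables $\eta,\eta',\xi$. We see that $\si(\xi+\eta+\eta')$ divides $\hat R$, which is affine in $\xi$. Thus $R=0$.

Let $C$ be as in \eqref{tors}. By \eqref{jac}, the form $\int h\,C(Pf,Pg)$ can be written as $B(f,g,Ph)$. So $\si(\xi_1+\xi_2)$ divides $\hat C$. The same reasoning applies to $C-P\circ E_0$ for any bidifferential operator $E_0$. By induction on the degree, $C=P\circ E$, and $E$ is skewsymmetric. Suppose that $E\ne0$ has degree $l$, and put $m=l+N$.

We have $\nabla_fg-\nabla_gf=-C(f,g)$. So $R=0$ yields the Bianchi identity $\cyc\nabla_hC(f,g)=0$, and hence $\cyc\nabla'_hE(f,g)=0$. Set
\begin{equation*}
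E'_h(f,g)=\nabla'_hE(f,g)+E(A_hf,g)+E(f,A_hg)\,.
\end{equation*}
The terms of order $l+1$ in $(f,g)$ cancel, so $E'_h$ has total order at most $l$ in $(f,g)$. The Bianchi identity becomes
\begin{equation}\label{bia}
\cyc E(C(f,g),h)=\cyc E'_h(f,g)\,.
\end{equation}

Write $\hat C=\alpha(\xi_1)+\beta(\xi_1)\cdot\xi_2-\alpha(\xi_2)-\beta(\xi_2)\cdot\xi_1$. Let $\hat E_j\ne0$ be the part of $\hat E$ of lowest degree $j$ in the second variable. Consider the terms of \eqref{bia} of orders $(m-1,\,l+1-j,\,j)$ in $(f,g,h)$. Any two of these numbers add up to more than $l$, so the right-hand side has no such terms. On the left they come from
\begin{equation*}
\hat E(\xi_1+\xi_2,\xi_3)\hat C_{12}+\hat E(\xi_2+\xi_3,\xi_1)\hat C_{23}+\hat E(\xi_3+\xi_1,\xi_2)\hat C_{31}\,,
\end{equation*}
where now the $\xi_i$ are independent. Note that $m-1>l+1$. The second summand has degree at most $l$ in $\xi_1$. In the third, the part of degree $j$ in $\xi_3$ contains only monomials of degree at least $m$ in $\xi_1$. The first contributes exactly $\hat E_j(\xi_2,\xi_3)\,\beta(\xi_1)\cdot\xi_2$. Therefore $\beta=0$.

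Now $\hat C=\alpha(\xi_1)-\alpha(\xi_2)$ vanishes to order at least $3$ along $\xi_1+\xi_2=0$. So $\alpha$ has zero gradient and $\hat C=0$, a contradiction.
\end{proof}

\begin{theorem}\label{tdar}
A Hamiltonian operator that is not ordinary is equivalent, near a generic point, to a quasiconstant operator.
\end{theorem}
\begin{proof}
By Propositions~\ref{pfirst} and~\ref{pflat}, $T=\de A$ with $A$ admissible, and $[V_v,V_w]=0$. Apply Lemma~\ref{lstr} with $\XX=0$. The derivation $V_v$ normalizes the space of vector fields and annihilates all $\ti t^a$. So it commutes with the new total derivatives. Since $V_v\ti u=\rho v$, it is the derivation $\ti\d_{\rho v}$ of the new coordinates.

By \eqref{rem} and \eqref{law}, $\ti\d_v\ti P=b'_v\ti P+\ti P\circ b''_v$ for some functions $b'_v,b''_v$. Skewadjointness allows us to replace both by their average. We drop the tildes. By Proposition~\ref{pflat} the family $b'_v$ is admissible, so
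\begin{equation*}
\d_vP=bv\,P+P\circ bv\,,\qquad b\in\F\,.
\end{equation*}
A nonzero coefficient $c$ of the principal symbol satisfies $\d_vc=2bvc$, so $c=c(t,u)$. The substitution $\ti u=\int c^{-1/2}du$ turns $P$ into $c^{-1/2}P\circ c^{-1/2}$, which is annihilated by all $\d_v$.
\end{proof}

\section{Ordinary Operators of Higher Order}\label{sord}

Now let $P\in\F[X]$ and $N\ge3$. Both $X$ and the coefficients of $P$ may a priori depend on arbitrary derivatives of $u$. We normalize $X$ as in Section~\ref{ssym} and take $\ga=\infty$. Then $M=0$, and $\si$ is a multiple of $x^N$.

Let $A$ be admissible and $S=T-\de A\ne0$. By Lemma~\ref{lsplit},
\begin{equation}\label{sordsym}
\hat S=s(x_1,x_2,y_1)+x_1^e\,(x_2^N+x_3^N)\;\ka(y_1)\cdot y_2\,.
\end{equation}
Here $e\ge-1$, the vector-valued polynomial $\ka$ may vanish, and $s$ has degree at most $N$ in $x_2$. Let $m$ be the total degree of $\hat S$ in $y_1,y_2$.

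\begin{lemma}\label{lord}
If $m\ge1$, then $\ka\ne0$, and $\hat S=\de a$ for the symbol $a$ of an admissible family.
\end{lemma}
\begin{proof}
With indices modulo $3$, put $F_i(y)=x_i^Ns(x_i,x_{i+1},y)$ and $G_i=x_i^{N+e}(x_{i+1}^N+x_{i+2}^N)$. Then \eqref{sjac} reads
\begin{equation}\label{ordjac}
\sum_{i=1}^3\bigl(F_i(y_i)+G_i\,\ka(y_i)\cdot y_{i+1}\bigr)=0\,.
\end{equation}
We begin with two observations. First, if $F_1=F_2=F_3$, then $s$ is divisible by $x_2^Nx_3^N$, so $s=0$. Second, the $G_i$ are linearly independent. Indeed, the symmetric group permutes them, they are not all equal (put $x_3=0$), and their sum is nonzero at $(x_1,x_2,x_3)=(-1,-1,2)$.

If $\ka=0$, then \eqref{ordjac} forces the $F_i$ to be linear in $y$ and equal, so $s=0$. Hence $\ka\ne0$. The same argument shows that a solution of \eqref{sjac} of the form \eqref{sordsym} with $m\ge1$ is determined by its second summand. It therefore suffices to prove that one of the following holds:
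\begin{itemize}
\item $m=2$, $e=0$, and $\ka(y_1)\cdot y_2$ is symmetric;
\item $m=1$ and $e\in\{0,1\}$.
\end{itemize}
We can then take for $a$ a multiple of $\ka(y_1)\cdot y_2$, respectively of $\ka\cdot(x_1^ey_2+x_2^ey_1)$.

Let $m\ge2$, and put $\Psi(y)=\ka(y)\cdot y$. Setting $y_{i+2}=0$ in \eqref{ordjac} gives $F_i+(-1)^mF_{i+1}=G_i\Psi$. If $m$ is odd, summing over $i$ gives $\Psi=0$. Then $s=0$, and \eqref{ordjac} gives $\ka=0$, a contradiction. So $m$ is even and $2F_i=(G_i-G_{i+1}+G_{i+2})\Psi$. The coefficient of $G_1$ in \eqref{ordjac} now yields
\begin{equation*}
2\ka(y_1)\cdot y_2=\Psi(y_1+y_2)-\Psi(y_1)-\Psi(y_2)\,.
\end{equation*}
Hence $\ka(y_1)\cdot y_2$ is symmetric, $m=2$, and $\Psi\ne0$. Since $x_1^N$ divides $F_1$ and $G_1$, it divides $G_3-G_2$, and therefore $x_3^{N+e}x_2^N-x_2^{N+e}x_3^N$. For $e\ne0$ this binomial has at most a simple zero along $x_2+x_3=0$. Thus $e=0$.

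Let $m=1$, so that $\ka$ is a constant vector. Write
\begin{equation*}
\hat S=x_1^e\,\ka\cdot(x_2^Ny_2-x_3^Ny_3)-s'\cdot y_1\,.
\end{equation*}
Then $s'$ is skewsymmetric in $x_2,x_3$, and has degree at most $N$ in $x_2$ for fixed $x_1$. Equation \eqref{ordjac} says that the coefficients of $y_1,y_2,y_3$ agree. Comparing the first two modulo $x_2^N$, we find $s'\equiv x_3^{N+e}\ka$.

Put $(x_1,x_2,x_3)=(-1,z,1-z)$, take a component with $\ka\ne0$, and differentiate $N-3$ times in $z$. After rescaling, we obtain a polynomial of degree at most $3$ that changes sign under $z\mapsto1-z$ and is congruent to $(1-z)^{3+e}$ modulo $z^3$. It has the form
\begin{equation*}
(1-2z)\bigl(1+cz(1-z)\bigr)=1+(c-2)z-3cz^2+2cz^3\,.
\end{equation*}
Thus $c=-1-e$ and $-6c=(3+e)(2+e)$, which gives $e^2=e$.
\end{proof}

\begin{theorem}\label{tord}
A Hamiltonian operator of order $N\ge3$ that lies in $\F[D_1]$ is one-dimensional. An ordinary Hamiltonian operator of order $N\ge3$ is equivalent, near a generic point, to a one-dimensional operator.
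\end{theorem}
\begin{proof}
If $X=D_1$, apply Lemma~\ref{lord} with $A=0$. Here $\ka=0$, so $T=0$ or $m=0$. Thus $\d_vP$ involves only the derivatives $D_1^iv$, which is the first claim.

In general, choose an admissible $A$ for which $S$ has least degree. By Lemma~\ref{lord}, $S=0$ or $m=0$. Hence $S^\ka=0$, that is, $[V_v,X]$ is a multiple of $X$. Then the vector field $W=[V_v,V_w]$ also has the property that $[W,X]$ is a multiple of $X$. Write $W=W^1X+\sum_{j\ge2}W^jD_j$. Modulo $X$, the terms of $[W,X]$ of highest order in the test functions are those of $-\sum_{j\ge2}X(W^j)D_j$. So $W^j=0$ for $j\ge2$.

Lemma~\ref{lstr} now gives coordinates in which $X$ is a multiple of $\ti D_1$. By \eqref{law}, the first claim applies to $\ti P$.
\end{proof}

\section{Operators of First Order}\label{sfirst}

In this section $P=X+\frac12\dv X$, where $X=\sum X^iD_i$ is no longer normalized. Symbols are the usual ones with respect to $D_1,\dots,D_n$, so $\si$ is the linear form with coefficients $X^i$. For a matrix $q=(q^{ij})$ we write $q(dv)=\sum q^{ij}(D_jv)D_i$. We will use twice that a solution of the Killing equation $\d_i\Phi^j+\d_j\Phi^i=0$ is affine.

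\subsection{Reduction to $1$-jets}
We first solve the Jacobi identity as a linear equation for $T$.

\begin{lemma}\label{lq}
There exist a symmetric matrix $q$, a skewsymmetric matrix $\Lambda$, and a vector field $Y$, such that for $Z_v=q(dv)$ we have
\begin{equation}\label{lv}
L_vX:=[V_v,X]+(\dv Z_v)X=\Lambda(dv)+vY\,.
\end{equation}
If the $X^i$ are functions on $J^1$, one can take $q=0$.
\end{lemma}
\begin{proof}
Let $S_v=\ka_v+\frac12\dv\ka_v$ satisfy \eqref{jac}, where $\ka_v$ is a vector field of order $k-1\ge1$ in $v$. Put $\Phi=\si\hat\ka$ and $\Psi(\xi)=\Phi(\xi)\cdot\xi$. Equation \eqref{sjac} reads $\cyc\Phi(\xi_1)\cdot(\xi_2-\xi_3)=0$, that is,
\begin{equation*}
\Phi(\xi)\cdot(\xi+2\zeta)=(-1)^k\Phi(\xi+\zeta)\cdot(\zeta-\xi)+\Phi(\zeta)\cdot(2\xi+\zeta)\,.
\end{equation*}
If $k$ is even, setting $\zeta=0$ gives $\Psi=0$. For $k=2$ this says that $\hat\ka$ is a skewsymmetric matrix. For $k\ge4$ the terms quadratic in $\zeta$ then give the Killing equation for $\Phi$, which is impossible.

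If $k$ is odd, the terms linear in $\zeta$ give $4\Phi=\operatorname{grad}\Psi$. For $\zeta=s\xi$, the coefficient of $s^2$ gives $\binom k2=k$, so $k=3$. Since $\si$ divides $\Psi$ and its gradient, $\Psi=-2\si^2q(\xi,\xi)$ with $q$ symmetric. Hence
\begin{equation}\label{kq}
\hat\ka(\xi)\cdot\zeta=-\si(\xi)q(\xi,\zeta)-q(\xi,\xi)\si(\zeta)\,.
\end{equation}
This is the symbol of $[Z_v,X]-(\dv Z_v)X$, which is the vector field part of $(\de Z)_v$. The family $Z$ is admissible. It remains to apply these facts first to $T$ and then to $T-\de Z$.
\end{proof}

\begin{lemma}\label{lcurv}
The vector field $W=[V_v,V_w]$ vanishes at the points where $v=w=0$.
\end{lemma}
\begin{proof}
We have $W^i=V_w(Z_v^i)-V_v(Z_w^i)$, which gives
\begin{equation*}
W=B_w(dv)-B_v(dw)\,,\qquad B_v^{ij}=V_v(q^{ij})+\sum q^{ik}(D_kD_lv)\,q^{lj}=B_v^{ji}\,.
\end{equation*}
The formula for $L_v$ makes sense for any vector field, and $[L_v,L_w]X=[W,X]-(\dv W)X$. On the other hand,
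\begin{equation*}
L_v\bigl(\Lambda(dw)+wY\bigr)=\Lambda_v(dw)+w\,L_vY-\Lambda\bigl(d(Z_vw)\bigr)-(Z_vw)Y\,,
\end{equation*}
where the matrix
\begin{equation*}
\Lambda_v^{ij}=(V_v+\dv Z_v)\Lambda^{ij}+\sum_k\bigl(\Lambda^{kj}D_kZ_v^i+\Lambda^{ik}D_kZ_v^j\bigr)
\end{equation*}
is skewsymmetric. Since $Z_vw=Z_wv$, we obtain
\begin{equation}\label{curv}
[W,X]-(\dv W)X=\Lambda_v(dw)-\Lambda_w(dv)+w\,L_vY-v\,L_wY\,.
\end{equation}

Let $\xi,\eta$ be the symbol variables of $v,w$. Suppose that $B_v$ has order $k\ge2$ in $v$, and write its symbol as a symmetric bilinear form $B(\xi;\cdot\,,\cdot)$. Take the terms of \eqref{curv} of orders $(k+1,1)$ in $(v,w)$, and pair them with $\eta$. The right-hand side contributes nothing, so
\begin{equation*}
\si(\xi)B(\xi;\eta,\eta)+\si(\eta)B(\xi;\eta,\xi)=0\,.
\end{equation*}
Setting $\eta=\xi$ gives $B(\xi;\xi,\xi)=0$. Differentiating in $\eta$ at $\eta=\xi$ gives $B(\xi;\xi,\cdot)=0$. Hence $B=0$, a contradiction.

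Thus $B_v$ has order at most one. Let $B$ now denote its part of order one. The part of $W$ of orders $(1,1)$ is $\Gamma(\xi,\eta;\zeta)=B(\eta;\xi,\zeta)-B(\xi;\eta,\zeta)$, and we must show that $\Gamma=0$. The terms of orders $(2,1)$ in \eqref{curv}, paired with $\eta$, give
\begin{equation*}
\si(\xi)\Gamma(\xi,\eta;\eta)+\si(\eta)\Gamma(\xi,\eta;\xi)=0\,.
\end{equation*}
So $\Gamma(\xi,\eta;\eta)=\si(\eta)c(\xi,\eta)$ for a bilinear form $c$, and $c(\eta,\eta)=0$. Then $\Gamma(\xi,\eta;\xi)=\si(\xi)c(\xi,\eta)$, and the equation gives $c=0$. Thus $\Gamma$ is totally skewsymmetric. Its cyclic sum vanishes by definition, so $\Gamma=0$.
\end{proof}

\begin{proposition}\label{pj1}
After a contact transformation, $X^i=X_0^i+\sum\Lambda^{ij}u_j$, where $X_0^i$ and $\Lambda^{ij}=-\Lambda^{ji}$ depend only on $t$ and $u$.
\end{proposition}
\begin{proof}
Consider the Pfaffian system spanned by $\vt$ and $\omega^i=dt^i+\sum q^{ij}\vt_j$. At a given point, its annihilator consists of the $V_v$ for which $v$ vanishes there. On two such vectors, $d\vt$ equals $Z_wv-Z_vw=0$, and $d\omega^i$ equals $-W^i$, which is zero by Lemma~\ref{lcurv}. So the system has $n+1$ independent first integrals. They are functions on $J^1$, and $\vt$ is a combination of their differentials. Suitably numbered, they are therefore the coordinates $\ti t^a,\ti u$ of a contact transformation. Note that $V_v\ti t^a=m^av$ for some $m^a\in\F$.

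By \eqref{law}, the new coefficients are $\ti X^a=\rho^2\Delta\,X(\ti t^a)$. At a given point, the $V_v$ with $v=dv=0$ there span the tangent space to the fiber of $J^\infty\to J^1$. For such $v$, using \eqref{lv} and $[V_v,D_j]=\sum(D_jZ_v^k)D_k$, we find at this point
\begin{equation*}
V_v\rho=0\,,\qquad V_v\Delta=(\dv Z_v)\Delta\,,\qquad V_vX(\ti t^a)=-(\dv Z_v)X(\ti t^a)\,.
\end{equation*}
Hence the $\ti X^a$ are functions on $J^1$. In the new coordinates, Lemma~\ref{lq} with $q=0$ is the Killing equation for the $X^i$ as functions of the $u_j$.
\end{proof}

\subsection{Normal forms}
Let $X$ be as in Proposition~\ref{pj1}. Define a bivector $\pi$ on $J^0$ by $\pi(du,dt^i)=X_0^i$ and $\pi(dt^i,dt^j)=\Lambda^{ij}$. Then $X(F)=\pi(\vt,dF)$ for every function $F(t,u)$.

We will use the local structure of Jacobi brackets, i.e., Lie brackets on the sections of a line bundle that have first order in each argument (\cite{Ki,DLM}; see \cite{VW} for the holomorphic setting). Their Hamiltonian vector fields span an integrable distribution with contact or locally conformally symplectic leaves. Near a point where its rank is locally constant, there are a trivialization and coordinates centered at that point in which the bracket is the standard contact bracket in $2k+1$ variables or the standard Poisson bracket in $2k$ variables, the other coordinates being parameters.

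\begin{theorem}\label{tfirst}
Near a generic point, a Hamiltonian operator of order one is equivalent to the operator $P_r$ from \eqref{pr} for exactly one $r$, $0\le r\le(n-1)/2$. For quasiconstant and for one-dimensional operators, $r=0$.
\end{theorem}
\begin{proof}
The functional $I_F=\int\bigl(\int^uF\,du\bigr)dt$ has variational derivative $F(t,u)$. It is the integral of a volume form over the region below the graph of $u$, as in the description of vortex patches in \cite{MW}. Let $\pi_F=\pi(\cdot\,,dF)$, a vector field on $J^0$. Then
\begin{equation*}
\{I_F,I_G\}=\tfrac12\int\vt(G\pi_F-F\pi_G)\,dt\,.
\end{equation*}
For a vector field $W$ on $J^0$, the variational derivative of $\int\vt(W)\,dt$ is its divergence $\dv W$ with respect to $du\wedge dt$. Hence $[F,G]=\frac12\dv(G\pi_F-F\pi_G)$ is a Lie bracket. We have $\dv\pi_F=E(F)$ for a divergence-free vector field $E$. Therefore
\begin{equation}\label{dens}
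[F,G]=W_F(G)+(\dv W_F)\,G\,,\qquad W_F=\pi_F-\tfrac12FE\,.
\end{equation}
Under point transformations, $F\,du\wedge dt$ transforms as a volume form. Thus $P$ defines a Jacobi bracket on volume forms on $J^0$, for which the adjoint action is the Lie derivative along the Hamiltonian vector field. This bracket determines $\pi$, and hence $P$.

Bring the bracket to standard form, using a volume form $\Omega$ as the trivialization. By \eqref{dens}, $[F,1]=\dv_\Omega W_F$. In the contact case, with coordinates $z,p_i,q_i$, choose $F$ so that $W_F$ is the contact Euler field $2z\d_z+\sum(p_i\d_{p_i}+q_i\d_{q_i})$. Since $W_1=\d_z$, we have $[F,1]=-2$. But the divergence of $W_F$ at the origin is $2k+2$. So this case does not occur.

In the Poisson case $k\ge1$, and all $W_F$ preserve $\Omega$. So $\Omega$ is the coordinate volume form times a function $\phi$ of the parameters. Replace $\Omega$ by $\la\Omega$, where $\la$ is a function of the parameters, and divide one coordinate of each conjugate pair by $\la$. The bracket remains standard, while $\phi$ becomes $\la^{k+1}\phi$. We may thus arrange that
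\begin{equation*}
\Omega=du\wedge dt\,,\qquad\pi=\d_u\wedge\d_{t^1}+\sum_{i=1}^{r}\d_{t^{2i}}\wedge\d_{t^{2i+1}}\,,\qquad r=k-1\,.
\end{equation*}
This means that $P=P_r$.

To prove uniqueness, let a contact transformation relate two operators whose coefficients $X^i$ and $\ti X^a$ are functions on $J^1$. Define a vector field $Z'_v$ by $Z'_v\ti t^a=\d_v\ti t^a$, and let $q'(dv)$ be its part of order one in $v$. Apply $\d_v-Z'_v$ to $\ti X^a=\rho^2\Delta\,X(\ti t^a)$. The terms of order two in $v$ show that the right-hand side of \eqref{kq} vanishes for $q'$. Setting $\zeta=\xi$, we get $q'(\xi,\xi)=0$, and then $q'=0$. So the $\ti t^a$, and with them $\ti u$, do not depend on the $u_j$. The transformation is therefore a point transformation, and it preserves the rank $2r+2$ of $\pi$.

For a quasiconstant operator, $\pi=\d_u\wedge X$ has rank $2$. For a one-dimensional operator, \eqref{kq} shows that $q^{ij}=0$ unless $i=j=1$. Hence $t^2,\dots,t^n$ are among the first integrals in the proof of Proposition~\ref{pj1}. They are annihilated by $X$, so their differentials lie in the kernel of $\pi$. Again the rank is $2$.
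\end{proof}

For $n=1$ this is the known Darboux theorem for first order operators \cite{A,AV,O1}.

\subsection{The operator of $K(\dd,\theta)$}
Let $\dim\dd=2r+1\le n$, and realize $\dd$ by left-invariant vector fields on a local Lie group with coordinates $t^1,\dots,t^{2r+1}$. The pseudobracket \eqref{kd} gives the contact bracket of functions
\begin{equation*}
[f,g]=\sum(\d_if)(\d^ig)+f\,\d_0g-g\,\d_0f\,,
\end{equation*}
in which the remaining $t^j$ are parameters. The \emph{Lie--Poisson operator} of $K(\dd,\theta)$ is defined by $\int g\,Pf=\int u\,[f,g]$.

\begin{corollary}\label{ck}
Near a generic point, the Lie--Poisson operator of $K(\dd,\theta)$ is equivalent to $P_r$.
\end{corollary}
\begin{proof}
Choose the coordinates so that $dt^1\wedge\dots\wedge dt^{2r+1}$ is the contact volume form. Then the contact vector field $\sum(\d_if)\d^i+f\d_0$ has divergence $(r+1)\d_0f$. Integration by parts gives
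\begin{equation*}
X=\sum(\d_iu)\,\d^i-(r+2)\,u\,\d_0\,.
\end{equation*}
This is of the form in Proposition~\ref{pj1}, and $\pi$ has rank $2r+2$ where $u\ne0$.
\end{proof}

\section{Classification of Hamiltonian Operators and Compatible Pairs}

\subsection{Single operators}
Theorems~\ref{tdar}, \ref{tord} and~\ref{tfirst} cover all cases. Together with Corollary~\ref{ck}, they give the main theorem.

\begin{theorem}\label{main}
Near a generic point, every scalar Hamiltonian operator in $n$ independent variables is equivalent under a contact transformation to one of the following{\rm:}

\medskip
{\rm(i)} a skewadjoint operator whose coefficients depend only on $t^1,\dots,t^n${\rm;}

\medskip
{\rm(ii)} a Hamiltonian operator \eqref{onedim} in the variable $t^1$, with $t^2,\dots,t^n$ as parameters{\rm;}

\medskip
{\rm(iii)} the operator $P_r$, or equivalently the Lie--Poisson operator of $K(\dd,\theta)$, where $3\le\dim\dd=2r+1\le n$.

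\medskip
\noindent
Every operator that is not a polynomial in one vector field is equivalent to one in {\rm(i)}. The operators in {\rm(iii)} are pairwise inequivalent for different $r$, and none of them is equivalent to an operator in {\rm(i)} or {\rm(ii)}.
\end{theorem}

\subsection{Compatible pairs}
Hamiltonian operators $P$ and $Q$ are \emph{compatible} if all their linear combinations with constant coefficients are Hamiltonian.

\begin{proposition}\label{pcomp}
Let $P$ be quasiconstant and not ordinary. Then every Hamiltonian operator $Q$ compatible with $P$ is quasiconstant.
\end{proposition}
\begin{proof}
The operator $P+\la Q$ is not ordinary over $\F(\la)$. Otherwise we could scale its vector field so that all coefficients are regular at $\la=0$ and one of them equals $1$, and then set $\la=0$. The proofs of Propositions~\ref{pfirst} and~\ref{pflat} are algebraic, so they apply over $\F(\la)$. We obtain an admissible family $A(\la)$ with $\la\,\d_vQ=(\de_{P+\la Q}A(\la))_v$. Since $\de_P$ is injective on first order families, the Laurent expansion of $A(\la)$ has the form $\sum_{k\ge1}\la^kA^k$, and
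\begin{equation}\label{rec}
\d_vQ=(\de_PA^1)_v\,,\qquad\de_PA^{k+1}=-\de_QA^k\,.
\end{equation}
Suppose that $A^1\ne0$.

Let first $\ga=1$, and write $\hat A^1=\alpha(\xi_1)+\beta(\xi_1)\cdot\xi_2$. The part of $\de_\si\hat A^1$ of degree $N$ in $\xi_2$ is
\begin{equation*}
(2\alpha-\beta\cdot\xi_1)\,\si(\xi_2)-(\beta\cdot\xi_2)\;\xi_1\cdot\operatorname{grad}\si(\xi_2)\,.
\end{equation*}
At $\xi_2=\xi_1$ it equals $(2\alpha-(N+1)\beta\cdot\xi_1)\,\si$. This is nonzero for each of the three homogeneous types in \eqref{adm}, because $N\ne1$. Hence $Q$ has order at least $N$.

Let $\tau$ be the symbol of $Q$. By Lemma~\ref{lcop}(i) and \eqref{rec}, all $A^k$ are nonzero, and their degrees form an arithmetic progression with difference $\deg Q-\deg P$. These degrees are bounded, so $\deg Q=\deg P$. The $\hat A^k$ span a finite-dimensional space over $\bar\F$ which is stable under $\de_\si^{-1}\de_\tau$. An eigenvector $a$ satisfies $\de_{\tau-\mu\si}\,a=0$. By Lemma~\ref{lcop}(i) again,
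\begin{equation}\label{prop}
\tau=\mu\si\,,\qquad\mu\in\F\,.
\end{equation}

We claim that the vector field part $Z^1$ of $A^1$ vanishes. The principal symbol of $P+\la Q$ is $(1+\la\mu)\si$, and $\d_v\si=0$. So the Lie derivative of $\si$ along each $Z^k_v$ is a multiple of $\si$. If $Z^1\ne0$, the terms of highest order in $v$ show that $\si(\xi_2)$ divides $\hat Z^1(\xi_1,\xi_2)\;\xi_1\cdot\operatorname{grad}\si(\xi_2)$. Then every irreducible factor of $\si(\xi_2)$ divides $\hat Z^1$, which is linear in $\xi_2$. So $\si$ is a multiple of $x^N$, where $x$ is the symbol of a quasiconstant vector field $X$, and $P$ falls under case (c) of Section~\ref{sfil}.

Each $[Z^k_v,X]$ is a multiple of $X$. As in the proof of Theorem~\ref{tord}, $Z^k_v$ is itself a multiple of $X$. Thus $A^k_vw$ involves only $v,w,Xv,Xw$. Now use the weight $\ga>1$ of case (c). The symbols $\hat A^k$ depend only on $x_1,x_2$ and are affine in $x_2$. By Lemma~\ref{lcop}(i), $\de_\psi$ is injective on their span for every homogeneous $\psi\ne0$ of degree greater than $1$. So the proof of \eqref{prop} applies to the weighted symbols as well.

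Let $Z^1_v=c_vX$, and compare the parts of degree $d$ in $\d_vQ=(\de_PA^1)_v$. The left-hand side gives a multiple of the weighted symbol $\si$. Modulo $\si$, the right-hand side gives $-X(c_v)\,x\d_x\si$ plus a multiple of $c_v$. As $X(c_v)$ has higher order in $v$ than $c_v$, the polynomial $x\d_x\si$ is proportional to $\si$. This is impossible, since $\si$ has a mixed factor. The claim follows.

We return to $\ga=1$. Now $A^1_v=bv$ with $0\ne b\in\F$, and $A^2_v=-\mu bv$. The first equation in \eqref{rec} gives $\d_v\mu=2bv$, so $\mu=\mu(t,u)$ and $\d\mu/\d u\ne0$. The second gives
\begin{equation*}
f(\mu P-Q)+(P\circ\mu-Q)\circ f=0
\end{equation*}
for all $f$. Hence both operators in parentheses have order zero, and so does $[P,\mu]$. Thus $\sum(D_i\mu)\,\d_i\si=0$, where $\d_i\si$ are the partial derivatives of the principal symbol. Differentiating with respect to $u_i$ gives $\d_i\si=0$ for all $i$, a contradiction. Therefore $A^1=0$ and $\d_vQ=0$.
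\end{proof}

\begin{theorem}\label{pairs}
Let $P$ and $Q$ be compatible scalar Hamiltonian operators, at least one of which has order greater than one. Near a generic point, there is a contact transformation that makes both of them quasiconstant or both of them one-dimensional.
\end{theorem}
\begin{proof}
If some linear combination of $P$ and $Q$ is not ordinary, apply Theorem~\ref{tdar} to it and use Proposition~\ref{pcomp}.

Otherwise, we may assume that $P\in\F[X]$ has order $N\ge3$ and that $Q$ has order at most $N$. We claim that $Q\in\F[X]$. If $Q$ has order less than $N$, this holds because $P+Q$ is ordinary and has the same principal symbol as $P$. If $Q$ has order $N$, it holds because a sum of $N$-th powers of two independent linear forms is not an $N$-th power of a linear form.

By Theorem~\ref{tord} we may take $X=D_1$, and then every combination of $P$ and $Q$ that has order $N$ is one-dimensional. Such combinations span the pencil.
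\end{proof}

\end{document}
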